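# A SHORT PROOF OF THE UNIFORM EXPANSION OF WEIGHTED RESIDUAL EMPIRICAL PROCESSES IN HETEROSCEDASTIC TIME SERIES MODELS

Claude

*Autonomous unpublished manuscript*

This paper gives a short, self-contained proof of the uniform expansion on which Koul and Ling base their goodness-of-fit test for the error distribution of a heteroscedastic time series. No assumption is added. In the proof, an indicator carrying the weight $a$ is replaced by a linear ramp of width $a^2$. The weighted ramp is Hölder continuous of order $1/2$ with constant one, whatever the value of $a$. Kolmogorov's criterion therefore applies directly, and jointly in the argument of the process and the local parameter. The same argument yields Koul and Ling's general theorem for triangular arrays and the limiting null distribution of their test.

*AMS 2000 subject classifications.* Primary 62M10; secondary 60F17, 62G30.

*Key words and phrases.* Weighted empirical process, predictable weights, Kolmogorov's criterion, goodness-of-fit test.

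**1. Introduction.** Consider a real time series generated by

$$
y_i=\mu_i(\theta_1)+\sqrt{h_i(\theta)}\,\eta_i,\qquad \theta'=(\theta_1',\theta_2'),\quad \theta_1\in\mathbb R^q,\ \theta_2\in\mathbb R^r. \tag{1.1}
$$

The errors $\eta_i$ are standardized i.i.d. random variables adapted to a filtration $\{\mathcal F_i\}$, with $\eta_i$ independent of $\mathcal F_{i-1}$ for $i\ge1$. The random functions $\mu_i$ and $h_i>0$ are $\mathcal F_{i-1}$-measurable, and $(\eta_i,\mu_i,h_i)$ is stationary and ergodic. GARCH and ARMA–GARCH models are of this form.

Koul and Ling [10] test the hypothesis $H_0$ that the errors have a given distribution function (d.f.) $F_0$. Their main theorem expands a weighted empirical process of the residuals, uniformly in its argument $x$ and in a local parameter $t$. The process is hard to control because its jumps have random sizes and locations that depend on the past, while the weights have only two moments.

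Expansions of residual empirical processes in autoregression go back to Boldin [4] and Koul [8]. Koul and Ossiander [11] handled general random weights and location perturbations by a chaining argument. The proof in [10] builds on this in three stages. It bounds the entropy of a location-scale pseudo-metric and refers to [11] for the chaining, which has to be repeated in that metric. It then obtains uniformity in $t$ along the lines of Lemma 8.3.2 of Koul [9]. Finally, it verifies the conditions for that step along the lines of Lemma 8.3.1 of [9]. Related tools include the entropy-based limit theorems for martingales of Levental [12] and Nishiyama [13], and the martingale analysis of marked residual processes by Berenguer-Rico, Johansen and Nielsen [1].

The proof below removes the jumps at the outset. Let $a_i\ge0$ be the normalized weights, with $\sum a_i^2\le1$, and spread the $i$th jump linearly over an interval of probability $a_i^2$. Over an interval of probability $d$, the resulting ramp rises by at most

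$$
\min(a_i,\ d/a_i)\le\sqrt d .
$$

This matches the bound $\sqrt d$ for the standard deviation of the increment of the whole sum. The smoothed process therefore obeys the same moment bounds, up to constants, as Brownian motion. The bias of the smoothing is at most $\sum a_i^3\le\max a_i$. Since moments of every order are available, $t$ is merely a further coordinate in Kolmogorov's criterion. The entropy calculation, the chaining of [11] and the separate argument for uniformity in $t$ all become unnecessary. The only multiscale step left is the textbook proof of Kolmogorov's criterion, which is recalled in a few lines.

Continuous approximation of empirical processes is an old idea; see Billingsley [3]. The closest precedents we know are Dehling, Durieu and Volný [6] and Dehling and Durieu [5]. They enclose the indicators of an unweighted process between ramps whose widths shrink along a chain. The exponential supermartingale used below is also standard; see Freedman [7]. What appears to be new is to give each observation one ramp, of width equal to its squared weight.

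Section 2 states the main theorem. Section 3 applies it to the test statistic. Section 4 contains the smoothing lemma, the general result for arrays and the proof of the main theorem.

**2. The weighted process and the main result.** Throughout, $H_0$ is in force. A dot denotes the gradient in $s=(s_1',s_2')'\in\mathbb R^{q+r}$, two dots denote the Hessian, and $\mu_i(s):=\mu_i(s_1)$. Sums and maxima over $i$ run over $1\le i\le n$. Put

$$
\eta_i(s):=\frac{y_i-\mu_i(s)}{\sqrt{h_i(s)}},\qquad W_{22,i}(s):=\frac1{h_i(s)}\frac{\partial h_i(s)}{\partial s_2},
$$

$$
K_n(x,s):=\frac1{2\sqrt n}\sum_i W_{22,i}(s)\,[I(\eta_i(s)\le x)-F_0(x)].
$$

The assumptions, in which $N$ is an open neighborhood of $\theta$, are as follows.

$$
\mu_i\text{ and }h_i\text{ are twice continuously differentiable on }N. \tag{2.1}
$$

$$
F_0\text{ has a continuous density }f_0,\text{ and }xf_0(x)\to0\text{ as }|x|\to\infty. \tag{2.2}
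$$

$$
E\sup_{s\in N}\frac{\|\dot\mu_1(s)\|^2}{h_1(\theta)}<\infty,\qquad E\sup_{s\in N}\frac{\|\dot h_1(s)\|^2}{h_1(s)h_1(\theta)}<\infty. \tag{2.3}
$$

$$
E\sup_{s\in N}\frac{\|\ddot h_1(s)\|}{h_1(s)}<\infty,\qquad E\sup_{s\in N}\frac{\|\dot h_1(s)\|^2}{h_1^2(s)}<\infty. \tag{2.4}
$$

THEOREM 2.1. *In the model* (1.1), *assume* (2.1)–(2.4), *and let $0<b<\infty$. Then*

$$
K_n(x,\theta+n^{-1/2}t)=K_n(x,\theta)+\frac1{2n}\sum_i W_{22,i}(\theta)\left[\frac{\dot\mu_i(\theta)'}{\sqrt{h_i(\theta)}}f_0(x)+\frac{\dot h_i(\theta)'}{2h_i(\theta)}\,xf_0(x)\right]t+o_p(1), \tag{2.5}
$$

*uniformly in $x\in\mathbb R$ and $\|t\|\le b$.*

This contains Theorem 2.1 of [10]. Conditions (2.1), (2.3) and (2.4) are conditions (2.1), (2.5) and (2.6) there. In place of (2.2), that paper assumes, among other things, an absolutely continuous $f_0$ with finite Fisher information for location and scale. Write

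$$
\psi_0:=\dot f_0/f_0,\qquad \varphi_0(x):=(1+x\psi_0(x))/2 .
$$

Under that assumption $xf_0(x)$ has the integrable a.e. derivative $2\varphi_0f_0$. It thus has limits at $\pm\infty$, and these vanish because $f_0$ is integrable. This gives (2.2), together with the identity

$$
E[I(\eta_1\le x)\varphi_0(\eta_1)]=xf_0(x)/2. \tag{2.6}
$$

The proof of Theorem 2.1 is in Section 4 and does not use Section 3.

**3. An application.** We now recover the limiting null distribution of the test statistic

$$
\mathcal K_n:=\sup_x K_n(x,\hat\theta_n)'\,\widehat{\mathcal I}_n^{-1}K_n(x,\hat\theta_n),\qquad \widehat{\mathcal I}_n:=\frac1{4n}\sum_i W_{22,i}(\hat\theta_n)W_{22,i}(\hat\theta_n)'.
$$

The algebra is that of [10], and the required tightness comes from Theorem 4.1 below.

In this section we adopt the remaining assumptions of [10]. The density $f_0$ is absolutely continuous, $b_1:=E\psi_0^2(\eta_1)$ and $b_2:=E\varphi_0^2(\eta_1)$ are positive and finite, and $E\psi_0(\eta_1)\varphi_0(\eta_1)=0$. With all functions evaluated at $\theta$, let

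$$
W_{11,i}:=\frac{\partial\mu_i/\partial s_1}{\sqrt{h_i}},\qquad W_{12,i}:=\frac{\partial h_i/\partial s_1}{h_i},\qquad W_i:=\begin{pmatrix}W_{11,i}&W_{12,i}\\0&W_{22,i}\end{pmatrix}.
$$

The matrix $\mathcal I:=E[W_1\operatorname{diag}(b_1,b_2)W_1']$ is positive definite, and

$$
\sqrt n(\hat\theta_n-\theta)=-\mathcal I^{-1}n^{-1/2}\sum_i W_i\begin{pmatrix}\psi_0(\eta_i)\\ \varphi_0(\eta_i)\end{pmatrix}+o_p(1), \tag{3.1}
$$

$$
EW_{11,1}W_{22,1}'=EW_{12,1}W_{22,1}'=0. \tag{3.2}
$$

Let $\Gamma:=EW_{22,1}W_{22,1}'$, and let $Z$ consist of $r$ independent centered Gaussian processes with covariance

$$
\rho(x,y):=F_0(x\wedge y)-F_0(x)F_0(y)-\frac{xyf_0(x)f_0(y)}{4b_2}.
$$

COROLLARY 3.1. *Under these assumptions and those of Theorem* 2.1, *$2\Gamma^{-1/2}K_n(\cdot,\hat\theta_n)$ converges weakly to $Z$ in the uniform metric, and $\mathcal K_n\to_d\sup_x\|Z(x)\|^2$.*

This is Corollary 2.1 of [10]. The square, which is needed because $\mathcal K_n$ is a supremum of quadratic forms, is missing from the statement there.

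PROOF. The summands in (3.1) are stationary, square integrable martingale differences. Hence $t=\sqrt n(\hat\theta_n-\theta)$ is $O_p(1)$ and may be substituted in (2.5). By the ergodic theorem and (3.2), the coefficient of $t$ converges to $\frac14xf_0(x)[0,\Gamma]$, uniformly in $x$. By (3.2) again, $\mathcal I$ is block diagonal with lower block $b_2\Gamma$. Thus, uniformly in $x$,

$$
2K_n(x,\hat\theta_n)=n^{-1/2}\sum_i W_{22,i}\left[I(\eta_i\le x)-F_0(x)-\frac{xf_0(x)}{2b_2}\varphi_0(\eta_i)\right]+o_p(1).
$$

By (2.6), the bracket has covariance function $\rho$. For stationary ergodic martingale differences with finite variance $\sigma^2$, the sum of $n$ terms divided by $\sqrt n$ converges in law to $N(0,\sigma^2)$ [2]. With the Cramér–Wold device, this gives finite-dimensional Gaussian limits with covariance $\rho(x,y)\Gamma$.

The part of the sum containing $I(\eta_i\le x)-F_0(x)$ is asymptotically equicontinuous in the variable $x/(1+|x|)$, by Theorem 4.1(a). The remaining part is an $O_p(1)$ vector times a function continuous on $[-\infty,\infty]$. On a compact index set, finite-dimensional convergence and asymptotic equicontinuity imply weak convergence ([14], Theorems 1.5.4 and 1.5.7). This proves the first claim.

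By (2.4) and dominated convergence, the expected oscillation of $W_{22,1}(s)W_{22,1}(s)'$ over $\|s-\theta\|\le\epsilon$ tends to zero with $\epsilon$. The ergodic theorem then gives $4\widehat{\mathcal I}_n\to_p\Gamma$, and the second claim follows. □

**4. General results and proofs.** For each $n$, let $\mathcal A_{n1}\subset\cdots\subset\mathcal A_{n,n+1}$ be $\sigma$-fields. Let $\eta_{ni}$ be $\mathcal A_{n,i+1}$-measurable and independent of $\mathcal A_{ni}$, with a fixed continuous d.f. $H$. An array is *predictable* if its $(n,i)$th entry is $\mathcal A_{ni}$-measurable. We drop the index $n$ from arrays and write $E_i$ for conditional expectation given $\mathcal A_{ni}$. Probabilities involving suprema are outer probabilities where necessary.

Call a sequence of processes $X_n$ on a compact rectangle $Q\subset\mathbb R^m$ *equicontinuous* if

$$
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\Big(\sup_{\|z-\tilde z\|\le\delta}|X_n(z)-X_n(\tilde z)|>\epsilon\Big)=0\qquad\text{for all }\epsilon>0.
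$$

Let $T$ be a compact rectangle. Let $a_i$, $\delta_i$, $u_i(t)$ and $v_i(t)$, $t\in T$, be predictable and satisfy

$$
\sum_i a_i^2=O_p(1),\qquad \max_i|a_i|=o_p(1), \tag{4.1}
$$

$$
\begin{gathered}
\max_i\delta_i=o_p(1),\qquad |u_i(t)|+|v_i(t)|\le\delta_i,\\
|u_i(t)-u_i(\tilde t)|+|v_i(t)-v_i(\tilde t)|\le\delta_i\|t-\tilde t\|.
\end{gathered} \tag{4.2}
$$

With $x_i(t):=x+xv_i(t)+u_i(t)$, define

$$
M_n(x,t):=\sum_i a_i[I(\eta_i\le x_i(t))-H(x_i(t))],\qquad M_n^*(x):=\sum_i a_i[I(\eta_i\le x)-H(x)].
$$

Both processes are set to zero at $x=\pm\infty$. The map $\kappa(x):=x/(1+|x|)$ identifies $[-\infty,\infty]$ with $[-1,1]$.

THEOREM 4.1. *Let $H$ have a bounded density and a finite mean, and assume* (4.1) *and* (4.2). *Then:*

(a) *$M_n$ and $M_n^*$ are equicontinuous in the variables $(\kappa(x),t)$.*

(b) $\sup_{x,t}|M_n(x,t)-M_n^*(x)|=o_p(1)$.

(c) *If $\sum_i a_i^2=o_p(1)$, then $\sup_{x,t}|M_n(x,t)|=o_p(1)$.*

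In the notation of [10], the choice $a_i=n^{-1/2}\gamma_{ni}$, $u_i\equiv\xi_{ni}$, $v_i\equiv\tau_{ni}$ in (b) gives Theorem 4.1 of that paper. Its requirement that the density be a.e. positive is not needed.

4.1. *Three standard facts.* The variables $U_i:=H(\eta_i)$ are uniform on $[0,1]$. Write $e_i(p):=I(U_i\le p)-p$.

(i) *If $X_n$ is equicontinuous and $X_n(z)=o_p(1)$ for each $z$, then $\sup_z|X_n(z)|=o_p(1)$.* To see this, compare each $z$ with the nearest point of a finite $\delta$-net.

(ii) *Kolmogorov's criterion. If the $X_n$ have continuous paths and $E|X_n(z)-X_n(\tilde z)|^k\le C\|z-\tilde z\|^{m+\beta}$, for fixed $k\ge1$, $\beta>0$ and $C$, then $X_n$ is equicontinuous.*

Indeed, rescale $Q$ to $[0,1]^m$, and let $\Delta_j$ be the largest absolute increment of $X_n$ between neighbors, diagonal ones included, in the grid of mesh $2^{-j}$. There are $O(2^{jm})$ such pairs, so $E\Delta_j\le(E\Delta_j^k)^{1/k}\le C'2^{-j\beta/k}$. If $\|z-\tilde z\|\le2^{-J}$, rounding both points down to the successive grids gives $|X_n(z)-X_n(\tilde z)|\le2\sum_{j\ge J}\Delta_j$. The mean of this bound tends to zero as $J\to\infty$, uniformly in $n$.

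(iii) *If $p_i,\tilde p_i\in[0,1]$ are predictable and $V_n:=\sum_i a_i^2|p_i-\tilde p_i|=o_p(1)$, then $\sum_i a_i[e_i(p_i)-e_i(\tilde p_i)]=o_p(1)$.*

Indeed, keep only the terms with $\sum_{j\le i}a_j^2|p_j-\tilde p_j|\le\delta$. They are martingale differences whose sum has variance at most $\delta$. So the original sum exceeds $\epsilon$ in absolute value with probability at most $\delta/\epsilon^2+P(V_n>\delta)$.

4.2. *The smoothing lemma.* The following lemma is the main step.

LEMMA 4.1. *Assume* (4.1). *Let $p_i(z)\in[0,1]$, $z\in Q$, be predictable, with*

$$
|p_i(z)-p_i(\tilde z)|\le L\|z-\tilde z\|^\alpha
$$

*for nonrandom $L,\alpha>0$ not depending on $n$ or $i$. Then $S_n(z):=\sum_i a_ie_i(p_i(z))$ is equicontinuous.*

PROOF. By treating positive and negative parts separately, we may take $a_i\ge0$. The weights $a_iI(\sum_{j\le i}a_j^2\le R)$ are predictable. They agree with the $a_i$ outside the event $\{\sum_i a_i^2>R\}$, whose probability is uniformly small for large $R$. After rescaling, we may therefore assume that $\sum_i a_i^2\le1$.

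Define the ramps

$$
g_i(p):=a_i\int_0^1I(U_i\le p-\lambda a_i^2)\,d\lambda,\qquad p\in\mathbb R.
$$

Then $g_i\equiv0$ if $a_i=0$, and $g_i(p)=\min\{a_i,(p-U_i)^+/a_i\}$ otherwise. Clearly,

$$
g_i(p)\le a_iI(U_i\le p)\le g_i(p+a_i^2). \tag{4.3}
$$

If $p,\tilde p$ are $\mathcal A_{ni}$-measurable and $|p-\tilde p|\le d$, the difference $D_i:=g_i(p)-g_i(\tilde p)$ satisfies

$$
|D_i|\le\sqrt d,\qquad E_i|D_i|\le a_id,\qquad E_iD_i^2\le a_i^2d. \tag{4.4}
$$

The first bound holds because $|D_i|\le\min(a_i,d/a_i)$. The second follows from the integral formula, since $U_i$ is uniform and independent of $\mathcal A_{ni}$. The third follows from the second and $|D_i|\le a_i$.

Let $\bar g_i(p)$ be the result of integrating out $U_i$ in $g_i(p)$. It is continuous in $p$ and equals $E_ig_i(p)$ for $\mathcal A_{ni}$-measurable $p$. Introduce the continuous processes

$$
Z_n^-(z):=\sum_i(g_i-\bar g_i)(p_i(z)),\qquad Z_n^+(z):=\sum_i(g_i-\bar g_i)(p_i(z)+a_i^2).
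$$

By (4.4), the conditional means of the three members of (4.3) differ by at most $a_i^3$. Also $\sum_i a_i^3\le\max_i a_i$. Hence, on all of $Q$,

$$
Z_n^--\max_i a_i\ \le\ S_n\ \le\ Z_n^++\max_i a_i. \tag{4.5}
$$

Let $Z_n$ be either of $Z_n^\pm$. Fix $z\ne\tilde z$ and put $d:=L\|z-\tilde z\|^\alpha$. Then $Z_n(z)-Z_n(\tilde z)=\sum_i(D_i-E_iD_i)$, where the $D_i$ obey (4.4). Let $Y_i:=D_i/\sqrt d$. Since $e^y\le1+y+y^2$ for $|y|\le1$,

$$
E_ie^{Y_i}\le1+E_iY_i+a_i^2\le\exp(E_iY_i+a_i^2).
$$

Successive conditioning gives $E\exp\sum_i(Y_i-E_iY_i-a_i^2)\le1$, and the same holds for $-Y_i$. As $\sum_i a_i^2\le1$, we obtain $E\exp(|Z_n(z)-Z_n(\tilde z)|/\sqrt d)\le2e$. Consequently, for every positive integer $k$,

$$
E|Z_n(z)-Z_n(\tilde z)|^k\le2e\,k!\,L^{k/2}\|z-\tilde z\|^{k\alpha/2}.
$$

Taking $k>2m/\alpha$, we see from (ii) that $Z_n^-$ and $Z_n^+$ are equicontinuous.

For each fixed $z$, orthogonality of martingale differences and (4.4) with $d=a_i^2$ give

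$$
E[Z_n^+(z)-Z_n^-(z)]^2\le E\sum_i a_i^4\le E\max_i a_i^2\to0,
$$

by bounded convergence. So $\sup_z|Z_n^+-Z_n^-|=o_p(1)$ by (i). Now (4.5) yields $\sup_z|S_n-Z_n^-|=o_p(1)$, and $S_n$ is equicontinuous. □

4.3. *Proofs of the theorems.* It remains to check the Hölder condition and to carry out Taylor expansions. We shall use the elementary inequality

$$
1+|x|\le2(1+|x+xv+u|),\qquad |u|,|v|\le1/2. \tag{4.6}
$$

PROOF OF THEOREM 4.1. Let $f$ be the density of $H$. The derivative of $\kappa$ is $(1+|x|)^{-2}$, so Hölder's inequality gives, for $x<\tilde x$,

$$
H(\tilde x)-H(x)\le\left(\int(1+|w|)f(w)\,dw\right)^{2/3}\left(\int_x^{\tilde x}\frac{f(w)\,dw}{(1+|w|)^2}\right)^{1/3}\le C|\kappa(\tilde x)-\kappa(x)|^{1/3}.
$$

Put $y=\kappa(x)$ and $X=x+xv+u$, with $|u|,|v|\le1/2$. The partial derivatives of $\kappa(X)$ in $y$, $u$ and $v$ are

$$
\frac{(1+v)(1+|x|)^2}{(1+|X|)^2},\qquad\frac1{(1+|X|)^2},\qquad\frac x{(1+|X|)^2},
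$$

and all three are bounded by (4.6). Thus $\Pi(y,u,v):=H(X)$ is Hölder continuous of order $1/3$ on $[-1,1]\times[-\frac12,\frac12]^2$, once it is given its limiting values $0$ and $1$ at $y=-1$ and $y=1$.

Replace $u_i$ and $v_i$ by zero whenever $\delta_i>1/2$. This preserves predictability, and with probability tending to one it changes nothing. By (4.2), the functions

$$
p_i(y,t):=\Pi(y,u_i(t),v_i(t)),\qquad\tilde p_i(y,t):=\Pi(y,0,0)
$$

satisfy the condition of Lemma 4.1 on $[-1,1]\times T$, with $\alpha=1/3$.

Almost surely, $I(\eta_i\le w)=I(U_i\le H(w))$ for all $w$, since a failure requires $U_i$ to be one of the countably many levels at which $H$ is flat. Hence $M_n=\sum_i a_ie_i(p_i)$ and $M_n^*=\sum_i a_ie_i(\tilde p_i)$, and Lemma 4.1 gives (a).

At each $(y,t)$,

$$
\sum_i a_i^2|p_i-\tilde p_i|\le C\max_i\delta_i^{1/3}\sum_i a_i^2=o_p(1).
$$

So (b) follows from (a), (iii) and (i). Part (c) follows in the same way with $0$ in place of $\tilde p_i$, because $e_i(0)=0$ a.s. □

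PROOF OF THEOREM 2.1. Take $H=F_0$ and $\mathcal A_{ni}=\mathcal F_{i-1}$. The density $f_0$ is bounded by (2.2), and $F_0$ has a finite mean because the errors are standardized. We may assume that $N$ is a ball centered at $\theta$. Let $T=[-b,b]^{q+r}$ and $c=1+\max_T\|t\|$. Write $s=\theta+n^{-1/2}t$, which lies in $N$ for all $t\in T$ when $n$ is large. As in [10], set

$$
u_i(t):=\frac{\mu_i(s)-\mu_i(\theta)}{\sqrt{h_i(\theta)}},\qquad v_i(t):=\sqrt{\frac{h_i(s)}{h_i(\theta)}}-1,
$$

so that $\eta_i(s)\le x$ if and only if $\eta_i\le x_i(t)$.

Fix a coordinate $w_i(\cdot)$ of $W_{22,i}(\cdot)$, and put $A_i(\cdot):=\mu_i(\cdot)/\sqrt{h_i(\theta)}$ and $B_i(\cdot):=\sqrt{h_i(\cdot)/h_i(\theta)}$. By (2.3), the variable $\Lambda_i:=\sup_N(\|\dot A_i\|+\|\dot B_i\|)$ is square integrable. By (2.4), $w_i(\theta)$ is square integrable. Also, $\sup_N\|\dot w_i\|$ is integrable, since $\|\dot w_i\|\le\|\ddot h_i\|/h_i+\|\dot h_i\|^2/h_i^2$.

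Any identically distributed integrable variables $\zeta_i$ satisfy

$$
n^{-1}\sum_i|\zeta_i|=O_p(1),\qquad n^{-1}\max_i|\zeta_i|=o_p(1), \tag{4.7}
$$

the latter because $nP(|\zeta_1|>n\epsilon)\to0$. Thus (4.1) holds for $a_i=n^{-1/2}w_i(\theta)$. By the mean value theorem, (4.2) holds with $\delta_i=cn^{-1/2}\Lambda_i$.

We need two Taylor expansions. First, for $(G_i,k)=(A_i,2)$, $(B_i,2)$ or $(w_i,1)$,

$$
n^{-1}\sum_i\sup_{t\in T}\big|\sqrt n\,[G_i(s)-G_i(\theta)]-\dot G_i(\theta)'t\big|^k=o_p(1). \tag{4.8}
$$

Indeed, the left side has the same mean as the supremum with $i=1$. That supremum tends to zero and is dominated by the integrable variable $(2c\sup_N\|\dot G_1\|)^k$.

Second, as $(u,v)\to0$,

$$
\sup_x|F_0(x+xv+u)-F_0(x)-(u+xv)f_0(x)|=o(|u|+|v|). \tag{4.9}
$$

Indeed, the expression inside the supremum is at most $|u|+|v|$ times

$$
(1+|x|)\sup_{0\le\lambda\le1}|f_0(x+\lambda xv+\lambda u)-f_0(x)|.
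$$

By (2.2) and (4.6), this factor is small for large $|x|$, uniformly in $|u|,|v|\le1/2$. On bounded sets of $x$ it tends to zero uniformly, since $f_0$ is continuous.

Now write the chosen coordinate of $2[K_n(x,s)-K_n(x,\theta)]$ as $R_1+R_2+R_3$, where

$$
\begin{aligned}
R_1&:=n^{-1/2}\sum_i w_i(\theta)\big[I(\eta_i\le x_i(t))-F_0(x_i(t))-I(\eta_i\le x)+F_0(x)\big],\\
R_2&:=n^{-1/2}\sum_i w_i(\theta)\big[F_0(x_i(t))-F_0(x)\big],\\
R_3&:=n^{-1/2}\sum_i[w_i(s)-w_i(\theta)]\big[I(\eta_i\le x_i(t))-F_0(x)\big].
\end{aligned}
$$

All $o_p(1)$ terms below are uniform in $(x,t)\in\mathbb R\times T$. Theorem 4.1(b) gives $R_1=o_p(1)$.

In $R_2$, apply (4.9) to each term. Since $\max_i\delta_i=o_p(1)$, the total error is $o_p(1)\cdot n^{-1}\sum_i|w_i(\theta)|\Lambda_i=o_p(1)$. Next replace $\sqrt n\,u_i(t)$ by $\dot A_i(\theta)'t$ and $\sqrt n\,v_i(t)$ by $\dot B_i(\theta)'t$. The error is again $o_p(1)$, by (4.8), the Cauchy–Schwarz inequality and the boundedness of $(1+|x|)f_0(x)$. Hence

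$$
R_2=n^{-1}\sum_i w_i(\theta)\left[\frac{\dot\mu_i(\theta)'}{\sqrt{h_i(\theta)}}f_0(x)+\frac{\dot h_i(\theta)'}{2h_i(\theta)}\,xf_0(x)\right]t+o_p(1).
$$

In $R_3$, use (4.8) for $w_i$. Also, $\max_i|F_0(x_i(t))-F_0(x)|=o_p(1)$ by (4.9), and $n^{-1}\sum_i\|\dot w_i(\theta)\|=O_p(1)$. Therefore

$$
R_3=t'\sum_i n^{-1}\dot w_i(\theta)\big[I(\eta_i\le x_i(t))-F_0(x_i(t))\big]+o_p(1).
$$

If $a_i$ is any fixed coordinate of $n^{-1}\dot w_i(\theta)$, then $\sum_i a_i^2\le\max_i|a_i|\sum_i|a_i|=o_p(1)$ by (4.7). Theorem 4.1(c) now gives $R_3=o_p(1)$. Adding the three terms and dividing by two proves (2.5). □

## REFERENCES

[1] BERENGUER-RICO, V., JOHANSEN, S. and NIELSEN, B. (2019). The analysis of marked and weighted empirical processes of estimated residuals. CREATES Research Paper 2019-6, Aarhus Univ.

[2] BILLINGSLEY, P. (1961). The Lindeberg–Lévy theorem for martingales. *Proc. Amer. Math. Soc.* **12** 788–792.

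[3] BILLINGSLEY, P. (1968). *Convergence of Probability Measures*. Wiley, New York.

[4] BOLDIN, M. V. (1982). Estimation of the distribution of noise in an autoregressive scheme. *Theory Probab. Appl.* **27** 866–871.

[5] DEHLING, H. and DURIEU, O. (2011). Empirical processes of multidimensional systems with multiple mixing properties. *Stochastic Process. Appl.* **121** 1076–1096. arXiv:1004.1088.

[6] DEHLING, H., DURIEU, O. and VOLNÝ, D. (2009). New techniques for empirical processes of dependent data. *Stochastic Process. Appl.* **119** 3699–3718.

[7] FREEDMAN, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

[8] KOUL, H. L. (1991). A weak convergence result useful in robust autoregression. *J. Statist. Plann. Inference* **29** 291–308.

[9] KOUL, H. L. (2002). *Weighted Empirical Processes in Dynamic Nonlinear Models*, 2nd ed. *Lecture Notes in Statist.* **166**. Springer, New York.

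[10] KOUL, H. L. and LING, S. (2006). Fitting an error distribution in some heteroscedastic time series models. *Ann. Statist.* **34** 994–1012.

[11] KOUL, H. L. and OSSIANDER, M. (1994). Weak convergence of randomly weighted dependent residual empiricals with applications to autoregression. *Ann. Statist.* **22** 540–562.

[12] LEVENTAL, S. (1989). A uniform CLT for uniformly bounded families of martingale differences. *J. Theoret. Probab.* **2** 271–287.

[13] NISHIYAMA, Y. (2000). Weak convergence of some classes of martingales with jumps. *Ann. Probab.* **28** 685–712.

[14] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes: With Applications to Statistics*. Springer, New York.
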